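\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[part]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{part}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\NK}{\widehat{\mathcal{C}}_{\mathrm{nk}}}
\newcommand{\TC}{\widehat{\mathcal{K}}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\Hom}{Hom}

\title[Measured non-kissing complexes]{Measured non-kissing complexes and $\tau$-tilting for string and clannish algebras}
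\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The support $\tau$-tilting complex of a gentle algebra is known to be a non-kissing complex of walks. Unless it is finite, its cones miss part of the space of $\g$-vectors. We extend this isomorphism to all real $\g$-vectors, for every string algebra and every clannish algebra with idempotent special loops, by replacing walks with invariant measures on walks. For string algebras, we obtain a complete fan and an associahedron without any finiteness hypothesis, determine all TF equivalence classes, and give the optimal bound on the number of irrational rays of a cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Non-kissing currents and real $\g$-vectors}

The support $\tau$-tilting complex of T.~Adachi, O.~Iyama and I.~Reiten~\cite{AIR} records which indecomposable $\tau$-rigid objects over an algebra~$A$ have a $\tau$-rigid sum. For gentle~$A$, it was identified with the non-kissing complex of walks in a blossoming quiver by Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP}, and independently by T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y\i ld\i r\i m~\cite{BDMTY}.

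As soon as this complex is infinite, its $\g$-vector cones fail to cover the space~$\R^n$ of weights~\cite{As21}. The missing weights still have an algebraic meaning. Every weight~$\theta$ defines a torsion class~$\cT_\theta$ and a torsion-free class~$\cF_\theta$, and the relation $\cT_\theta\cap\cF_\eta=0=\cT_\eta\cap\cF_\theta$ extends $\tau$-compatibility to all weights. We call its clique complex on indecomposable weights the completed support $\tau$-tilting complex (Definition~\ref{def:completed}). For gentle algebras, adding bands to the walks accounts for the rational weights~\cite{AY,Ber}, but in general not for the irrational ones.

This paper gives a model for the whole completed complex. A walk can be encoded by the number of times each string occurs in it. Allowing these numbers to be real leads to currents (Definition~\ref{def:current}), which are the same as invariant measures on finite and infinite walks. Kisses and $\g$-vectors make sense for currents, and the ergodic currents form a measured non-kissing complex. Our main result is Theorem~\ref{thm:main}.

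\begin{theorem*}
For any string bound quiver, every real weight is the $\g$-vector of exactly one non-self-kissing current. The map~$\g$ is an isomorphism from the measured non-kissing complex to the completed support $\tau$-tilting complex. It sends the subcomplex of finite walks onto the support $\tau$-tilting complex.
\end{theorem*}

For a gentle algebra, the last sentence is the isomorphism of~\cite{PPP}. Table~\ref{table} summarizes the correspondence.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Weights and modules & Currents & Reference\\ \hline\hline
weight $\theta$ & non-self-kissing current $\mu_\theta$ & Prop.~\ref{prop:unique}\\ \hline
generators of $\cT_\theta$ and $\cF_\theta$ & top and bottom strings of $\mu_\theta$ & Prop.~\ref{prop:torsion}\\ \hline
indecomposable weight & ergodic current & Thm.~\ref{thm:main}\\ \hline
rigid / other rational / irrational ray & finite walk / band / aperiodic current & Thm.~\ref{thm:main}\\ \hline
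least growth of $\dim\Hom(X,\tau Y)$ & kissing number & Thm.~\ref{thm:kappa}\\ \hline
TF equivalence class of $\theta$ & support of $\mu_\theta$ & Thm.~\ref{thm:TF}\\ \hline
\end{tabular}
\medskip
\caption{Algebraic notions and their counterparts for currents.}
\label{table}
\end{table}

\subsection*{Kissing numbers and the associahedron}

The correspondence is quantitative. The kissing number of $\mu_\theta$ with $\mu_\eta$ is a continuous function of $(\theta,\eta)$, and it is the least possible limit of $\dim\Hom(X_j,\tau Y_j)/j^2$ when $\g(X_j)/j\to\theta$ and $\g(Y_j)/j\to\eta$ (Theorem~\ref{thm:kappa}). The model also removes the finiteness hypothesis from the geometric realization of~\cite{PPP}.

\begin{theorem*}
For any string bound quiver with $n$ vertices, the measured non-kissing complex is realized by a complete simplicial fan, which is the normal fan of a convex body. A cone of this fan has at most $\lfloor (n-1)/2\rfloor$ irrational rays, and gentle algebras attain this bound for all~$n$. All TF equivalence classes are open in their linear span if $n\le4$, and this fails for some gentle algebra for each $n\ge5$.
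\end{theorem*}

\subsection*{Clannish algebras}

Clannish algebras~\cite{CB2} generalize both string algebras and skew-gentle algebras. When the special loops are idempotent, we degenerate a clannish algebra, up to Morita equivalence, to a string algebra with the same number of simple modules. This leads to Theorem~\ref{thm:clannish}.

\begin{theorem*}
Over an algebraically closed field, the completed support $\tau$-tilting complex of a clannish algebra with idempotent special loops is the tagged non-kissing complex of the associated string algebra.
\end{theorem*}

Special loops with an irreducible quadratic relation are not treated here.

\subsection*{Organization}

Part~\ref{part:algebra} collects the algebraic background. Part~\ref{part:complex} introduces currents and proves the main result. Part~\ref{part:geometry} studies the fan, and Part~\ref{part:clannish} deals with clannish algebras.

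\subsection*{Connections to earlier and recent work}

\begin{enumerate}[(i)]
\item The ordinary support $\tau$-tilting complex has been described for string algebras~\cite{EJR,BCS}, locally gentle algebras~\cite{PPP2} and skew-gentle algebras~\cite{HZZ,Ge}.
\item For gentle algebras, T.~Aoki and T.~Yurikusa~\cite{AY} matched integral weights with laminations. J.~Berggren~\cite{Ber} covered the rational weights by cones of walks and bands. He also gave a complete dissection whose cells need not meet along faces, and asked how these constructions relate to torsion classes and to the wall-and-chamber structure. S.~Asai~\cite{As22} determined the complement of the $\g$-vector fan of a special biserial algebra.
\item The fan obtained here is the heart fan of N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf~\cite{BPPW}. S.~Asai and O.~Iyama~\cite{AI} described the TF equivalence classes of integral weights over $E$-tame algebras. For general algebras, these classes are the subject of the recent preprints~\cite{YZ,TF}, which we do not use. Our contribution is the explicit model at all real weights, rather than the abstract shape of the cones.
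\item Currents and their intersection numbers are modelled on those of F.~Bonahon~\cite{Bon}. For triangulated surfaces, Proposition~\ref{prop:unique} is a form of W.~Thurston's shear coordinates, see~\cite{FG}. Infinite strings appear in the classification of torsion classes of A.~Chan and L.~Demonet~\cite{CD}. Measures on strings or laminations appear in~\cite{El,IR,Sa}, and discrete interval exchanges are related to band modules in~\cite{DLPPRT}. The proof of Theorem~\ref{thm:bound} adapts the classical bound of A.~Katok~\cite{Ka} and W.~Veech~\cite{Ve}.
\end{enumerate}

\subsection*{Conventions}

Algebras and right modules are finite-dimensional over a field~$k$, which is arbitrary until Part~\ref{part:clannish}. Paths are read from left to right, and $\hom=\dim\Hom$. Signs $\pm$ are identified with $\pm1$, and $x_+=\max(x,0)$. A fan may be infinite. The normal fan of a convex body consists of its normal cones and of their faces.

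\part{Weights and string modules}
\label{part:algebra}

We define the completed support $\tau$-tilting complex of any algebra (\ref{sec:weights}) and recall what we need about string modules (\ref{sec:strings}).

\section{The completed support $\tau$-tilting complex}
\label{sec:weights}

A \defn{weight} of~$A$ is a real function on modules which is additive on short exact sequences. For a bound quiver algebra $kQ/I$, it is a vector $\theta\in\R^{Q_0}$ acting by $\theta(M)=\sum_v\theta_v\dim M_v$.

An \defn{object} is a formal sum $X=M\oplus P[1]$ of a module and a shifted projective. We set $\Hom(X,N)=\Hom(M,N)$ and $\tau X=\tau M\oplus\nu P$, where $\nu$ is the Nakayama functor. If $P_1\to P_0\to M$ is a minimal projective presentation, then $\g(X)=[P_0]-[P_1]-[P]$, viewed as a weight. For every module~$N$ we have~\cite[Prop.~2.4]{AIR}
\begin{equation}
\label{eq:AR}
\g(X)(N)=\hom(X,N)-\hom(N,\tau X).
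\end{equation}
The faces of the \defn{support $\tau$-tilting complex} are the sets of indecomposable objects whose sum~$X$ is \defn{$\tau$-rigid}, meaning that $\Hom(X,\tau X)=0$.

Let $\cT_\theta$ be the class of modules all of whose non-zero quotients have positive weight, and $\cF_\theta$ the class of modules all of whose non-zero submodules have negative weight. Define $\overline\cT_\theta$ and $\overline\cF_\theta$ with weak inequalities. Then $(\cT_\theta,\overline\cF_\theta)$ and $(\overline\cT_\theta,\cF_\theta)$ are torsion pairs~\cite{BKT}. Two weights are \defn{TF equivalent} if $\cT_\theta=\cT_\eta$ and $\cF_\theta=\cF_\eta$~\cite{As21}. Taking images shows that $\cT_\theta\cap\cF_\eta=0$ if and only if $\Hom(\cT_\theta,\cF_\eta)=0$.

\begin{definition}
\label{def:completed}
Two weights $\theta,\eta$ are \defn{compatible} if $\cT_\theta\cap\cF_\eta=0=\cT_\eta\cap\cF_\theta$. A weight $\theta\ne0$ is \defn{indecomposable} if any two compatible weights with sum~$\theta$ lie on $\R_{\ge0}\theta$. The \defn{completed support $\tau$-tilting complex} $\TC(A)$ is the clique complex of compatibility on the rays of indecomposable weights.
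\end{definition}

Each weight is compatible with itself. If $X=M\oplus P[1]$ is $\tau$-rigid, then $\cT_{\g(X)}=\operatorname{Fac}M$ and $\cF_{\g(X)}=\operatorname{Sub}\tau X$~\cite{Yu,BST}. Thus two $\tau$-rigid objects have compatible $\g$-vectors exactly when their sum is $\tau$-rigid.

The \defn{heart cone} of a torsion pair $(\cT,\cF)$ consists of the weights which are non-negative on~$\cT$ and non-positive on~$\cF$, that is, with $\cT_\theta\subseteq\cT$ and $\cF_\theta\subseteq\cF$. The heart cones and their faces form the \defn{heart fan}. Its full-dimensional cones and their faces form the $\g$-vector fan of the support $\tau$-tilting complex~\cite{BPPW}.

\begin{lemma}
\label{lem:criterion}
Let $V$ be a set of rays with the following properties.
\begin{enumerate}[(i)]
\item Every weight is in exactly one way a finite sum of non-zero vectors lying on distinct, pairwise compatible rays of~$V$.
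\item Two weights are compatible if and only if all terms of the first are compatible with all terms of the second.
\end{enumerate}
Then $V$ is the vertex set of $\TC(A)$, and the faces of $\TC(A)$ span the cones of a complete simplicial fan, which is the heart fan.
\end{lemma}

\begin{proof}
The decomposition of a sum of two compatible weights is obtained by merging their decompositions. Hence the indecomposable weights are those with a single term. By~(i), pairwise compatible rays of~$V$ are linearly independent, and their cones form a complete simplicial fan. By~(ii), its maximal cones are the maximal sets of pairwise compatible weights. Finally, a set of weights is pairwise compatible if and only if it lies in a heart cone: take the torsion class generated by all its~$\cT_\theta$. So the two fans have the same maximal cones.
\end{proof}

\section{Recollections on string algebras}
\label{sec:strings}

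Until Part~\ref{part:clannish}, $\bar Q=(Q,I)$ is a \defn{string bound quiver} with $n$ vertices, and $A=kQ/I$. This means that $I$ is admissible and generated by paths, that at most two arrows enter and at most two leave each vertex, and that each arrow~$\beta$ has at most one predecessor~$\alpha$ with $\alpha\beta\notin I$ and at most one successor~$\gamma$ with $\beta\gamma\notin I$.

As in~\cite{BR}, we distribute the heads and tails of arrows at each vertex into two \defn{sides}. Each side contains at most one head and at most one tail, and $\alpha\beta\in I$ whenever the head of~$\alpha$ and the tail of~$\beta$ are on the same side.

A \defn{string} is a reduced composable word in arrows and inverse arrows which contains no path of~$I$ and no inverse of such a path. At each of its interior vertices, it passes from one side to the other. Each vertex~$v$ also carries two mutually inverse strings $\varepsilon_v^{\pm1}$ of length zero, according to which side is placed on the left. A string~$\sigma$ of length~$\ell$ has \defn{positions} $0,\dots,\ell$ and \defn{substrings} $\sigma[i,j]$ for $i\le j$. At each end, it extends by at most one outgoing and at most one incoming arrow. No string equals its inverse.

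A substring is \defn{on top} of~$\sigma$ if the adjacent letters of~$\sigma$, when they exist, are arrows leaving it. It is \defn{at the bottom} if they enter it. These substrings, counted with their positions, form the sets $\Sigma_\tp(\sigma)$ and $\Sigma_\bt(\sigma)$.

The \defn{string module} $M(\sigma)$ has a basis $x_0,\dots,x_\ell$ on which the arrows act along the letters of~$\sigma$. We use the following results of~\cite{BR,CB1}, which are also recalled in~\cite[Part~1]{PPP}.
\begin{enumerate}[(S1)]
\item $\hom(M(\sigma),M(\sigma'))$ is the number of pairs $(\rho,\rho')\in\Sigma_\tp(\sigma)\times\Sigma_\bt(\sigma')$ with $\rho'=\rho^{\pm1}$.
\item $\g(M(\sigma))$ has a term $\e_v$ for each position at~$v$ on top of~$\sigma$. It has a term $-\e_v$ for each interior position at~$v$ at the bottom of~$\sigma$, and for each end where $\sigma$ extends by an outgoing arrow with target~$v$.
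\item The string of $\tau M(\sigma)$ is obtained in two steps. At each end where $\sigma$ extends by an outgoing arrow, add this arrow and then as many incoming arrows as possible. At each remaining end, delete the nearest arrow pointing away from that end, with everything between it and that end. If there is no such arrow, then $\tau M(\sigma)=0$.
\item Every indecomposable module $M$ which is not a string module satisfies $\tau M\cong M$.
\end{enumerate}

The next lemma is known through torus actions~\cite{Ha}. We give a direct proof.

\begin{lemma}
\label{lem:coordinate}
Every submodule of $M(\sigma)$ has the same dimension vector as a submodule spanned by some of the~$x_i$.
\end{lemma}

\begin{proof}
Order the free group on~$Q_1$ totally and invariantly under right multiplication. Order the~$x_i$ according to the distinct group elements $\sigma[0,i]$. If a vector~$y$ has leading basis vector~$x_i$ and $x_i\alpha\ne0$, then $y\alpha$ has leading basis vector $x_i\alpha$. So the leading vectors of a submodule span a submodule, which has the same dimension at each vertex.
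\end{proof}

The quotient by a submodule spanned by basis vectors is a direct sum of modules $M(\rho)$ with $\rho\in\Sigma_\tp(\sigma)$. We call it a \defn{coordinate quotient}.

\part{The measured non-kissing complex}
\label{part:complex}

We first rephrase blossoming so that it applies to all string algebras (\ref{sec:walks}). We then define currents (\ref{sec:currents}), construct the non-self-kissing ones (\ref{sec:NK}), and compare kissing with compatibility (\ref{sec:versus}).

\section{Signed strings and walks}
\label{sec:walks}

\begin{definition}
A \defn{signed string} is a triple $w=(s,\sigma,t)$, where $\sigma$ is a string and $s,t$ are signs. Its inverse is $(t,\sigma^{-1},s)$. Each position has a left sign and a right sign. This sign is $+$ if the adjacent letter is an arrow leaving the position, it is $-$ if that arrow enters the position, and it is $s$ or~$t$ at the two ends. A \defn{factor} of~$w$ is a substring $\sigma[i,j]$ with the left sign of~$i$ and the right sign of~$j$.

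A position is a \defn{peak} if its signs are $(+,+)$, a \defn{deep} if they are $(-,-)$, and a \defn{corner} in both cases. We call $w$ \defn{bending} if it has a corner.
\end{definition}

The two signs along a letter are opposite. Hence peaks and deeps alternate, and
\begin{equation}
\label{eq:count}
\#\{\text{peaks of }w\}-\#\{\text{deeps of }w\}=(s+t)/2.
\end{equation}

\begin{definition}
The \defn{right prolongation} $\sigma\cdot t$ of $(s,\sigma,t)$ is the extension of~$\sigma$ by an outgoing arrow if $t=+$, or by an incoming arrow if $t=-$, provided that this string exists. Left prolongations are symmetric. A \defn{walk} is a finite or infinite word whose finite subwords are strings, with a sign at each end that it has, which has a corner and no prolongation.
\end{definition}

No path runs through a corner. Therefore, whether an end can be prolonged can be read on any bending factor containing that end. Since $A$ is finite-dimensional, every position of a walk is within distance $\dim A$ of a corner.

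\begin{example}
If $\bar Q$ is gentle, choose the sides so that $\alpha\beta\in I$ exactly when the head of~$\alpha$ and the tail of~$\beta$ are on the same side. The missing heads and tails are then the blossom arrows of~\cite{PPP}, and our finite walks are the bending walks of the blossoming quiver.
\end{example}

We call $\rho$ a \defn{top string} of a walk if $(+,\rho,+)$ or its inverse is a factor of the walk. \defn{Bottom strings} are defined with $(-,\rho,-)$. A finite walk~$\omega$ with a peak has a largest factor of the form $(+,\sigma,+)$, and we put $X(\omega)=M(\sigma)$. Otherwise its only corner is a deep, at some vertex~$v$, and we put $X(\omega)=P(v)[1]$.

\begin{lemma}
\label{lem:finite}
The map $\omega\mapsto X(\omega)$ is a bijection from finite walks, up to inversion, to string modules and indecomposable shifted projectives. The vector $\g(X(\omega))$ counts the peaks minus the deeps of~$\omega$ at each vertex. If $(-,\sigma',-)$ is the largest factor of~$\omega$ of this form, then $\tau X(\omega)=M(\sigma')$. If there is no such factor, then $\tau X(\omega)=0$.
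\end{lemma}

\begin{proof}
To recover $\omega$ from $(+,\sigma,+)$, prolong it as far as possible, choosing the sign~$-$ at every new end. This is the first step of~(S3), and passing to $\sigma'$ is the second step. The formula for~$\g$ is~(S2). The walk without peaks and with a deep at~$v$ is the string of the injective module $\nu P(v)$.
\end{proof}

Reversing all arrows changes all signs, exchanges top and bottom strings, replaces $\theta$ by~$-\theta$, and exchanges $\cT$ and~$\cF$. This is what ``dually'' refers to below.

\section{Currents}
\label{sec:currents}

\subsection{Currents and kisses}

\begin{definition}
\label{def:current}
A \defn{current} is a function~$\mu$ from bending signed strings to $\R_{\ge0}$ such that $\mu(w^{-1})=\mu(w)$ and
\begin{equation}
\label{eq:current}
\mu(s,\sigma,t)=\mu(s,\sigma\cdot t,+)+\mu(s,\sigma\cdot t,-)
\end{equation}
whenever $(s,\sigma,t)$ is bending and $\sigma\cdot t$ exists. Its \defn{support} is $\{w\mid\mu(w)>0\}$. We put
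\[
\tp_\mu(\sigma)=\mu(+,\sigma,+),\qquad
\bt_\mu(\sigma)=\mu(-,\sigma,-),\qquad
\g(\mu)_v=\tp_\mu(\varepsilon_v)-\bt_\mu(\varepsilon_v).
\]
We call $\sigma$ a \defn{top string} of~$\mu$ if $\tp_\mu(\sigma)>0$, and a \defn{bottom string} if $\bt_\mu(\sigma)>0$. The \defn{kissing number} of two currents is
\[
\kappa(\mu,\mu')=\sum_\sigma\tp_\mu(\sigma)\,\bt_{\mu'}(\sigma),
\]
summed over strings up to inversion. We say that $\mu$ \defn{kisses}~$\mu'$ if $\kappa(\mu,\mu')>0$. Two currents are \defn{non-kissing} if neither kisses the other.
\end{definition}

By~\eqref{eq:current}, the support is closed under taking bending factors. In particular, a substring on top of a top string is a top string, and likewise for bottom strings.

\begin{example}
A finite walk~$\omega$ defines the current $\chi_\omega$, where $\chi_\omega(w)$ counts the factors of~$\omega$ equal to $w^{\pm1}$. A periodic walk, or \defn{band}, defines a current by counting factors modulo its least period. For finite walks, Lemma~\ref{lem:finite} and~(S1) give
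\begin{equation}
\label{eq:finite}
\g(\chi_\omega)=\g(X(\omega))
\qquad\text{and}\qquad
\kappa(\chi_\omega,\chi_{\omega'})=\hom\big(X(\omega),\tau X(\omega')\big).
\end{equation}
\end{example}

The following is the analogue of~\eqref{eq:AR} for currents.

\begin{lemma}
\label{lem:euler}
For any current~$\mu$ and any string~$\sigma$,
\[
\g(\mu)\big(M(\sigma)\big)=\sum_{\rho\in\Sigma_\bt(\sigma)}\tp_\mu(\rho)-\sum_{\rho\in\Sigma_\tp(\sigma)}\bt_\mu(\rho).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ have length~$\ell$. Call $(s,\sigma[i,j],t)$ a \emph{contact} if $i=0$ or $s$ differs from the left sign of~$i$ in~$\sigma$, and $j=\ell$ or $t$ differs from the right sign of~$j$ in~$\sigma$. Fix a position~$p$. Start from $(+,\sigma[p,p],+)$, and apply~\eqref{eq:current} on both sides as long as the prolongation follows~$\sigma$. This writes $\tp_\mu(\sigma[p,p])$ as the sum of~$\mu$ over the contacts with a peak at~$p$. The same holds for deeps.

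Now sum over~$p$. By~\eqref{eq:count}, a bending contact receives the coefficient $(s+t)/2$. The contacts with signs $(+,+)$ are the substrings at the bottom of~$\sigma$, and those with signs $(-,-)$ are the substrings on top.
\end{proof}

\subsection{Currents as measures}

Let $\Omega$ be the set of walks with a marked position. A bending signed string~$w$ with a marked position defines the \defn{cylinder} $[w]$ of walks having $w$ as a factor at the mark. The cylinders make $\Omega$ a compact metrizable space. The \defn{shift}~$S$ moves the mark one step to the right, when possible. An \defn{invariant measure} is a finite Borel measure on~$\Omega$ preserved by the partial bijection~$S$ and by inversion.

\begin{lemma}
The formula $\mu(w)=m([w])$ defines a linear bijection between invariant measures and currents.
\end{lemma}

\begin{proof}
For invariant~$m$, the number $m([w])$ does not depend on the mark, and \eqref{eq:current} expresses a partition of~$[w]$. Conversely, let $\mu$ be a current. The cylinder $[w]$ is the inverse limit of the finite sets of iterated prolongations of~$w$. By~\eqref{eq:current} and Kolmogorov's theorem, it carries a unique measure giving mass $\mu(w')$ to $[w']$ for each $w'$ containing~$w$. These measures agree on overlaps, and finitely many cylinders cover~$\Omega$, so they glue to a finite measure. It is invariant since $\mu(w)$ depends neither on the mark nor on the direction.
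\end{proof}

A non-zero current is \defn{ergodic} if it spans an extreme ray of the cone of all currents. Equivalently, each invariant Borel set is null or has null complement. An ergodic current without atoms is \defn{aperiodic}.

\begin{lemma}
\label{lem:ergodic}
\begin{enumerate}[(i)]
\item Pairwise non-proportional ergodic currents are linearly independent.
\item Up to scalars, the ergodic currents are those of finite walks, those of bands, and the aperiodic ones.
\item For any invariant measure, almost every walk is finite, or periodic, or infinite on both sides with neither half eventually periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
The infimum of two invariant measures is invariant. So non-proportional ergodic measures are mutually singular, which gives~(i).

An ergodic measure with an atom is uniform on the markings of one walk and of its inverse, and conversely such a uniform measure is ergodic. There are finitely many such markings exactly when the walk is finite or periodic. This gives~(ii).

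A walk excluded in~(iii) has a distinguished position: its only end, or the position where its periodic right (or else left) half begins. Placing the mark at different offsets from this position produces infinitely many disjoint sets of the same measure. All these sets are therefore null.
\end{proof}

\section{The measured non-kissing complex}
\label{sec:NK}

\begin{proposition}
\label{prop:unique}
Each $\theta\in\R^{Q_0}$ is the $\g$-vector of exactly one non-self-kissing current~$\mu_\theta$. For each~$w$, the function $\theta\mapsto\mu_\theta(w)$ is continuous and piecewise linear, and it is integral at integral weights.
\end{proposition}

\begin{proof}
We determine the numbers $m_{st}=\mu(s,\sigma,t)$ by induction on the length~$\ell$ of~$\sigma$, under the condition $m_{++}m_{--}=0$. For $\sigma=\varepsilon_v^{\pm1}$, we must take $m_{++}=(\theta_v)_+$ and $m_{--}=(-\theta_v)_+$.

Let $\ell\ge1$. Denote by~$r_s$ the value of~$\mu$ on the factor of $(s,\sigma,t)$ with positions $0,\dots,\ell-1$, and by~$c_t$ its value on the factor with positions $1,\dots,\ell$. These \emph{margins} are defined when the factor is bending. The instances of~\eqref{eq:current} and of its mirror image with prolongation~$\sigma$ are
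\[
m_{s+}+m_{s-}=r_s\qquad\text{and}\qquad m_{+t}+m_{-t}=c_t
\]
for the margins which are defined.

If $\sigma$ is a path, the unknowns are $m_{++},m_{+-},m_{--}$ and the margins are $r_+,c_-$. The only non-negative solution with $m_{++}m_{--}=0$ is
\begin{equation}
\label{eq:rule}
m_{++}=(r_+-c_-)_+,\qquad m_{--}=(c_--r_+)_+,\qquad m_{+-}=\min(r_+,c_-).
\end{equation}
The inverse of a path is treated symmetrically.

Otherwise $\sigma$ has an interior corner, and all four margins are defined. By induction, $r_++r_-$ and $c_++c_-$ both equal the value of~$\mu$ on the factor with positions $1,\dots,\ell-1$. The only solution is then given by~\eqref{eq:rule} and $m_{-+}=\min(r_-,c_+)$.

By uniqueness, the solutions for $\sigma$ and $\sigma^{-1}$ correspond to each other. The remaining claims are visible on the formulas.
\end{proof}

We abbreviate $\tp_\theta=\tp_{\mu_\theta}$, $\bt_\theta=\bt_{\mu_\theta}$ and $\kappa(\theta,\eta)=\kappa(\mu_\theta,\mu_\eta)$.

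\begin{example}
Take the Kronecker quiver $\alpha,\beta\colon1\to2$ and $\theta=(a,-b)$ with $a,b>0$. Then $\tp_\theta(\alpha)=(a-b)_+$ and $\bt_\theta(\alpha)=(b-a)_+$. For $a=b=1$, we obtain the current of the band with period $\alpha\beta^{-1}$. Aperiodic examples are given in Section~\ref{subsec:IET}.
\end{example}

\begin{definition}
The vertices of the \defn{measured non-kissing complex} $\NK(\bar Q)$ are the non-self-kissing ergodic currents, up to scalars. Its faces are the sets of pairwise non-kissing vertices.
\end{definition}

\begin{proposition}
\label{prop:decomposition}
Every non-self-kissing current is, in exactly one way, a positive combination of the elements of a finite face of $\NK(\bar Q)$.
\end{proposition}

\begin{proof}
Let $C(\mu)$ be the cone of currents whose support lies in that of the given current~$\mu$. Its elements are non-self-kissing. By Proposition~\ref{prop:unique}, the linear map~$\g$ is injective on $C(\mu)$, hence on its span. The image $\g(C(\mu))$ is closed, as it is defined by equations $\mu_\theta(w)=0$. So $C(\mu)$ is a closed pointed cone of finite dimension, and it is generated by its extreme rays. These are ergodic, because $C(\mu)$ is a face of the cone of all currents. Lemma~\ref{lem:ergodic}\,(i) shows that they are finite in number and that the combination is unique.
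\end{proof}

\section{Kissing versus compatibility}
\label{sec:versus}

\subsection{From currents to modules}

We approximate a current by cutting its infinite walks into long pieces. The point is that this creates no new top string.

\begin{lemma}
\label{lem:approx}
For any current~$\mu$, there are finite non-negative combinations $\mu_L=\sum_\omega c_L(\omega)\chi_\omega$ of currents of finite walks such that, as $L\to\infty$:
\begin{enumerate}[(i)]
\item $\tp_{\mu_L}$ increases pointwise to $\tp_\mu$, and $\g(\mu_L)\to\g(\mu)$;
\item $\sum_\omega c_L(\omega)\hom(N,\tau X(\omega))\to0$ for each module~$N$ such that $\Hom(N,M(\rho))=0$ for all bottom strings~$\rho$ of~$\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ergodic}\,(iii), we may treat separately the parts of the measure carried by finite walks and by two-sided infinite walks. The first part is $\sum_\omega\mu(\omega)\chi_\omega$, and we keep the walks of length at most~$L$. Then (i) is clear, and the sum in~(ii) vanishes by Lemma~\ref{lem:finite}.

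Assume now that the measure~$m$ of~$\mu$ is carried by two-sided infinite walks. Let $\Omega^+$ be the set of those marked at a peak. For $x\in\Omega^+$, let $(-,\rho_x,-)$ be the factor running from the deep before the mark to the $L$th deep after it. Prolong it, always with the sign~$-$, to a finite walk~$\omega_x$. This adds no corner. There are finitely many possibilities for~$\omega_x$, and we set
\[
\mu_L=\frac1{2L}\int_{\Omega^+}\chi_{\omega_x}\,dm(x).
\]
The factors $(+,\sigma,+)$ of~$\omega_x$ are the factors of~$x$ of this form whose peaks are among the $L$ chosen ones. If $(+,\sigma,+)$ has $p$ peaks, there are $(L+1-p)_+$ choices for its first peak, and two directions. Moving the mark to the next corner preserves~$m$, so
\[
\tp_{\mu_L}(\sigma)=\frac{(L+1-p)_+}{L}\,\tp_\mu(\sigma)
\qquad\text{and}\qquad
\bt_{\mu_L}(\varepsilon_v)=\frac{L+1}{L}\,\bt_\mu(\varepsilon_v).
\]
This proves~(i).

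For almost all~$x$, the string~$\rho_x$ is a bottom string of~$\mu$. Moreover $M(\rho_x)$ is a submodule of $\tau X(\omega_x)$ of codimension at most $2\dim A$. Hence $\hom(N,\tau X(\omega_x))\le2\dim A\cdot\dim N$. The coefficients $c_L(\omega)$ sum to $m(\Omega^+)/2L$, which proves~(ii).
\end{proof}

\begin{proposition}
\label{prop:torsion}
The torsion class $\cT_\theta$ is generated by the modules of the top strings of~$\mu_\theta$. The torsion-free class $\cF_\theta$ is generated by the modules of its bottom strings. Moreover, $\cT_\theta\cap\cF_\eta\ne0$ if and only if $\mu_\theta$ kisses~$\mu_\eta$.
\end{proposition}

\begin{proof}
Let $\rho$ be a top string of~$\mu_\theta$. All elements of $\Sigma_\tp(\rho)$ are top strings, so none is a bottom string. Lemma~\ref{lem:euler} gives $\theta(M(\rho))\ge\tp_\theta(\rho)>0$. By Lemma~\ref{lem:coordinate}, it follows that $M(\sigma)\in\cT_\theta$ for every top string~$\sigma$.

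To see that these modules generate, let $N\in\cT_\theta$ receive no non-zero morphism from any of them. Apply Lemma~\ref{lem:approx} to~$\mu_\theta$. If $c_L(\omega)>0$, then $X(\omega)$ is a shifted projective or the module of a top string of~$\mu_\theta$. So $\g(\chi_\omega)(N)\le0$ by~\eqref{eq:AR}. In the limit $\theta(N)\le0$, whence $N=0$. The statement on~$\cF_\theta$ is dual.

If $\mu_\theta$ kisses $\mu_\eta$ along~$\sigma$, then $M(\sigma)\in\cT_\theta\cap\cF_\eta$. Conversely, if this intersection is non-zero, there is a non-zero morphism from a generator of~$\cT_\theta$ to a generator of~$\cF_\eta$. By~(S1), it provides a kiss.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}
\label{thm:main}
For any string bound quiver~$\bar Q$, the map~$\g$ is a bijection from non-self-kissing currents to $\R^{Q_0}$, and it induces an isomorphism $\NK(\bar Q)\cong\TC(A)$. Moreover:
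\begin{enumerate}[(i)]
\item the $\g$-vectors of the faces span a complete simplicial fan, which is the heart fan;
\item the subcomplex induced by the finite walks is sent onto the support $\tau$-tilting complex;
\item the other rational rays are those of bands, and the irrational rays are those of aperiodic currents.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:torsion}, two weights are compatible if and only if their currents are non-kissing. A sum of currents kisses another sum if and only if some term kisses some term. So, by Propositions~\ref{prop:unique} and~\ref{prop:decomposition}, the rays of the vertices of $\NK(\bar Q)$ satisfy the hypotheses of Lemma~\ref{lem:criterion}. This gives the isomorphism and~(i).

Statement~(ii) follows from Lemma~\ref{lem:finite}, \eqref{eq:finite} and~(S4). For~(iii), finite walks and bands have integral $\g$-vectors. An aperiodic current takes arbitrarily small positive values. Thus no positive multiple of it is integer-valued, and its ray is irrational by Proposition~\ref{prop:unique}.
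\end{proof}

\subsection{Kissing numbers}

For a module~$M$, let $\psi_M(\eta)$ be the maximum of $-\eta(N)$ over all quotients~$N$ of~$M$. This function of~$\eta$ is sublinear, that is, subadditive and positively homogeneous. By~\eqref{eq:AR}, we have $\hom(M,\tau Y)\ge\psi_M(\g(Y))$ for every object~$Y$.

\begin{lemma}
\label{lem:psi}
If $X(\omega)=M(\sigma)$, then $\kappa(\chi_\omega,\mu_\eta)=\psi_{M(\sigma)}(\eta)$.
\end{lemma}

\begin{proof}
The left-hand side is $\sum_{\rho\in\Sigma_\tp(\sigma)}\bt_\eta(\rho)$. By Lemma~\ref{lem:euler}, it is at least $-\eta(N)$ for each coordinate quotient $N=\bigoplus_i M(\rho_i)$. By Lemma~\ref{lem:coordinate}, the same holds for all quotients.

Now take for the~$\rho_i$ the maximal intervals of positions covered by the $\rho\in\Sigma_\tp(\sigma)$ with $\bt_\eta(\rho)>0$. Suppose that some $\rho'\in\Sigma_\bt(\rho_i)$ is a top string of~$\mu_\eta$. It meets one of these~$\rho$, in a substring which is on top of~$\rho'$ and at the bottom of~$\rho$. This is a self-kiss of~$\mu_\eta$, which is impossible. So Lemma~\ref{lem:euler} gives equality for this quotient.
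\end{proof}

The next statement identifies $\kappa$ with an asymptotic form of the $E$-invariant of H.~Derksen and J.~Fei~\cite{DF}.

\begin{theorem}
\label{thm:kappa}
The function $\kappa(\theta,\eta)$ is finite, continuous, and sublinear in each variable. Moreover:
\begin{enumerate}[(i)]
\item $\hom(X,\tau Y)\ge\kappa(\g(X),\g(Y))$ for all objects $X,Y$;
\item for all weights $\theta,\eta$, there are objects $X_j,Y_j$ with $\g(X_j)/j\to\theta$, $\g(Y_j)/j\to\eta$ and $\hom(X_j,\tau Y_j)\le j^2\kappa(\theta,\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu_L$ approximate $\mu_\theta$ as in Lemma~\ref{lem:approx}. By monotone convergence, $\kappa(\mu_L,\mu_\eta)\to\kappa(\theta,\eta)$. Walks without peaks contribute nothing to these kissing numbers. So Lemma~\ref{lem:psi} shows that $\kappa$ is sublinear in~$\eta$, and dually it is sublinear in~$\theta$. The module of a walk with $p$ peaks has dimension at most $p\dim A$. The same lemma thus gives $\kappa(\theta,\eta)\le\dim A\,\|\theta\|_1\|\eta\|_1$. Together with sublinearity, this implies continuity.

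For~(i), put $\theta=\g(X)$ and $\eta=\g(Y)$. Let $N$ be the largest submodule of $\tau Y$ in~$\cT_\theta$. By Proposition~\ref{prop:torsion}, Lemma~\ref{lem:approx}\,(ii) applies to~$N$, and every morphism $X(\omega)\to\tau Y$ with $c_L(\omega)>0$ lands in~$N$. Using~\eqref{eq:AR} and Lemma~\ref{lem:psi}, we get
\[
\hom(X,\tau Y)\ge\theta(N)=\lim_L\sum_\omega c_L(\omega)\hom(X(\omega),\tau Y)\ge\lim_L\kappa(\mu_L,\mu_\eta)=\kappa(\theta,\eta).
\]

For~(ii), the dual of Lemma~\ref{lem:approx} approximates $\mu_\eta$ by currents $\mu'_L=\sum_\omega c'_L(\omega)\chi_\omega$ with $\bt_{\mu'_L}\le\bt_\eta$. Put
\[
X_j=\bigoplus_\omega X(\omega)^{\lfloor jc_L(\omega)\rfloor}
\qquad\text{and}\qquad
Y_j=\bigoplus_\omega X(\omega)^{\lfloor jc'_L(\omega)\rfloor},
\]
where $L$ tends to infinity with~$j$ slowly enough for the rounding errors to be $o(j)$. By~\eqref{eq:finite}, we have $\hom(X_j,\tau Y_j)\le j^2\kappa(\mu_L,\mu'_L)\le j^2\kappa(\theta,\eta)$.
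\end{proof}

\part{Measured non-kissing geometry}
\label{part:geometry}

We realize the fan of Theorem~\ref{thm:main} by a convex body and describe the TF equivalence classes (\ref{sec:asso}). We then study the irrational rays (\ref{sec:irrational}).

\section{The associahedron and TF equivalence}
\label{sec:asso}

Choose a number $c_\omega>0$ for each finite walk with a peak, so that $\sum_\omega c_\omega\dim X(\omega)$ is finite. Put $\KN(\theta)=\sum_\omega c_\omega\,\kappa(\chi_\omega,\mu_\theta)$.

\begin{theorem}
For any string bound quiver~$\bar Q$, the fan of Theorem~\ref{thm:main} is the normal fan of the convex body
\[
\Asso(\bar Q)=\big\{x\in\R^{Q_0}\;\big|\;\langle\g(\mu),x\rangle\le\KN(\g(\mu))\text{ for all vertices $\mu$ of }\NK(\bar Q)\big\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:psi}, $\KN$ is finite and sublinear. It is linear on each cone of the fan, since $\theta\mapsto\mu_\theta$ is. So it is the support function of $\Asso(\bar Q)$.

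Suppose that $\mu_\theta$ kisses $\mu_\eta$ along~$\sigma$, so that $M=M(\sigma)$ lies in $\cT_\theta\cap\cF_\eta$. Among the quotients of~$M$, only $0$ maximizes $-\theta$, and only $M$ maximizes $-\eta$. Hence $\psi_M(\theta+\eta)<\psi_M(\theta)+\psi_M(\eta)$, and the same strict inequality holds for~$\KN$.

The normal cone $\{\theta\mid\langle\theta,x\rangle=\KN(\theta)\}$ at a point~$x$ therefore consists of pairwise compatible weights. It lies in a maximal cone~$C$ of the fan. It is a face of~$C$, because $\KN-\langle\cdot,x\rangle$ is linear and non-negative on~$C$. Conversely, given a maximal cone~$C$, choose $x$ in the body maximizing a weight in the relative interior of~$C$. Then this linear function vanishes on~$C$, so $C$ is the normal cone at~$x$.
\end{proof}

\begin{theorem}
\label{thm:TF}
Two weights $\theta,\eta$ are TF equivalent if and only if $\mu_\theta$ and $\mu_\eta$ have the same support.
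\end{theorem}

\begin{proof}
By Proposition~\ref{prop:torsion}, the support of~$\mu_\theta$ determines $\cT_\theta$ and~$\cF_\theta$. Conversely, we recover the support from these two classes along the induction in the proof of Proposition~\ref{prop:unique}. For length zero, look at the simple modules. Let $\sigma$ have positive length. By induction, we know which margins vanish.

If some margin vanishes, each $m_{st}$ is either zero or equal to a specified margin, and we are done.

Otherwise, the entries $m_{+-}$ and $m_{-+}$ which are defined are positive. Moreover, all proper bending factors of all $(s,\sigma,t)$ lie in the support. So each proper substring on top of~$\sigma$ is a top string of~$\mu_\theta$, and each proper substring at the bottom is a bottom string. Lemma~\ref{lem:euler} reduces to $\theta(M(\sigma))=m_{++}-m_{--}$. With Proposition~\ref{prop:torsion}, this shows that $m_{++}>0$ if and only if $M(\sigma)\in\cT_\theta$, and that $m_{--}>0$ if and only if $M(\sigma)\in\cF_\theta$.
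\end{proof}

\section{Irrational rays}
\label{sec:irrational}

\subsection{An upper bound}

\begin{theorem}
\label{thm:bound}
A face of $\NK(\bar Q)$ has at most $\lfloor(n-1)/2\rfloor$ aperiodic vertices.
\end{theorem}

\begin{proof}
Let $\mu_1,\dots,\mu_r$ be these vertices, with measures $m_1,\dots,m_r$. Let $\Xi\subseteq\Omega$ be the set of two-sided infinite walks whose bending factors all lie in the support of $\mu_1+\dots+\mu_r$. It is invariant and carries each~$m_i$. No top string of a walk of~$\Xi$ is a bottom string of a walk of~$\Xi$.

Let $\varepsilon(x)$ be the string of length zero at the mark of~$x$, and let $\Xi_\varepsilon=\{x\in\Xi\mid\varepsilon(x)=\varepsilon\}$. Define $\mathbf d_i\in\R^{Q_0}$ by $(\mathbf d_i)_v=m_i(\Xi_{\varepsilon_v})=m_i(\Xi_{\varepsilon_v^{-1}})$, and put $\mathbf1=(1,\dots,1)$. The $r$ vectors $\g(\mu_j)$ are independent. We show that the $r+1$ vectors $\mathbf1,\mathbf d_1,\dots,\mathbf d_r$ are orthogonal to them and independent. This gives $2r+1\le n$.

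\medskip\noindent\textbf{Orthogonality.}
Let $\theta=\g(\mu_j)$. Moving the mark to the next corner preserves $m_j$ and exchanges peaks with deeps, so $\langle\theta,\mathbf1\rangle=0$. By Lemma~\ref{lem:euler}, $\theta(M(\sigma))$ is non-negative for top strings and non-positive for bottom strings of walks of~$\Xi$. Any substring of such a walk extends to one of either kind by a bounded number of letters. Hence $\theta(M(\sigma))$ is bounded on all these substrings. Its integral against~$m_i$, taken over the $L$ positions starting at the mark, is $2L\langle\theta,\mathbf d_i\rangle$. So $\langle\theta,\mathbf d_i\rangle=0$.

\medskip\noindent\textbf{Independence.}
Suppose that $\sum_i a_i\mathbf d_i=c\mathbf1$. The signed measure $m=\sum_i a_im_i$ gives mass~$c$ to each~$\Xi_\varepsilon$. Let $t_0(x),t_1(x),\dots$ be the right signs of the positions of~$x$, starting at the mark, and put $u(x)=\sum_j t_j(x)3^{-j}$. The function~$u$ orders sign sequences lexicographically, and $\varepsilon(x)$ and $u(x)$ determine the right half of~$x$. The level sets of~$u$ are null for each~$m_i$. Indeed, Poincar\'e recurrence would otherwise give a set of positive measure of walks with a periodic right half, contrary to Lemma~\ref{lem:ergodic}\,(iii). Define
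\[
F_\varepsilon(a)=m\{y\in\Xi_\varepsilon\mid u(y)<a\}
\qquad\text{and}\qquad
H(x)=F_{\varepsilon(x)}(u(x)).
\]

We claim that $H(Sx)=H(x)$. If $x,y\in\Xi_\varepsilon$ and $u(y)<u(x)$, the left signs at the mark cannot be $+$ for~$x$ and $-$ for~$y$. Otherwise $x$ would kiss~$y$ along the substring from the mark to the first position where their right signs differ.

If $t_0(x)=-$, then $Sx$ has left sign~$+$, and so does every walk of $\Xi_{\varepsilon(Sx)}$ with smaller~$u$. Thus $S$ maps the walks of $\Xi_{\varepsilon(x)}$ below~$x$ bijectively to the walks of $\Xi_{\varepsilon(Sx)}$ below~$Sx$, and $H(Sx)=H(x)$. If $t_0(x)=+$, the same holds for the walks above $x$ and~$Sx$, and $c-H(Sx)=c-H(x)$. This proves the claim.

By ergodicity, the unordered pair $\{H(x),H(x^{-1})\}$ is almost everywhere constant for each~$m_i$. Let $K\subseteq\R$ be the support of the image under~$u$ of the restriction of $\sum_i m_i$ to~$\Xi_\varepsilon$. The continuous function $F_\varepsilon$ takes finitely many values on a dense subset of~$K$, and it is locally constant outside~$K$. So it has finite range, and is identically zero. Hence $m$ vanishes on all sets defined by right halves. By shift invariance, $m=0$. Thus all $a_i$ vanish, and so does~$c$.
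\end{proof}

\begin{corollary}
If $n\le4$, every TF equivalence class is open in its linear span.
\end{corollary}

\begin{proof}
Let $\mu_1,\dots,\mu_p$ span the extreme rays of the cone $C(\mu_\theta)$ from the proof of Proposition~\ref{prop:decomposition}. At most one of them is aperiodic. We show that the support of each~$\mu_i$ contains a signed string lying in none of the other supports. By Theorem~\ref{thm:TF}, the class of~$\theta$ is then $\sum_i\R_{>0}\,\g(\mu_i)$.

For a finite walk, take the walk itself. For the aperiodic vertex, take a long enough factor of a non-periodic walk in the support of its measure. For a band of period~$q$, a long enough factor occurs in none of the other finite walks and bands.

Suppose that this factor lies in the support of the aperiodic vertex. By Lemma~\ref{lem:ergodic}\,(iii), that support then contains some $(s,\sigma,t)$ of length $\ell\ge q$ such that $(-s,\sigma,-t)$ is a factor of the band. As there is no kiss, $t=-s$. But then $\sigma[0,\ell-q]=\sigma[q,\ell]$ occurs in $(s,\sigma,t)$ both with signs $(s,s)$ and with signs $(-s,-s)$. This is a self-kiss, a contradiction.
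\end{proof}

\subsection{Interval exchanges}
\label{subsec:IET}

An \defn{interval exchange} is a bijection~$f$ of $[0,1)$ which is a translation on each part of a partition into half-open intervals $I_1<\dots<I_d$. It is \defn{minimal} if all its orbits are dense. For each $r\ge1$, there is a minimal exchange of $2r$ intervals with $r$ distinct ergodic invariant probability measures. See~\cite{Ke} for $r=2$ and~\cite{Fi} in general.

\begin{theorem}
For every~$n$, the bound of Theorem~\ref{thm:bound} is attained by a gentle bound quiver. For every $n\ge5$, some gentle algebra with $n$ simple modules has a TF equivalence class which is not open in its linear span.
\end{theorem}

\begin{proof}
Adding isolated vertices, we may assume that $n=2r+1$ with $r\ge1$. Take $f$ as above, with $d=2r$. Let $Q$ have vertices $v,u_1,\dots,u_d$, and two paths with disjoint sets of arrows: a red path $u_d\to\dots\to u_1\to v$, and a blue path which visits the~$u_i$ in the left-to-right order of the intervals $f(I_i)$ and ends at~$v$. Let $I$ be generated by the paths of length two using both colors. This bound quiver is gentle.

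Let $p_i$ and $q_i$ be the red and blue paths from $u_i$ to~$v$. A point~$x$ with itinerary $f^j(x)\in I_{i_j(x)}$ defines the walk
\[
\omega_x=\cdots\big(p_{i_0(x)}^{-1}q_{i_0(x)}\big)\big(p_{i_1(x)}^{-1}q_{i_1(x)}\big)\cdots.
\]

Suppose that $\sigma$ is a top string of~$\omega_x$ and a bottom string of~$\omega_y$. Since the deeps of these walks are exactly their positions at~$v$, the string~$\sigma$ has an interior position at~$v$. The colors show that both walks traverse~$\sigma$ in the same direction. Replacing $x$ and~$y$ by iterates, assume that this position begins block~$0$ in both walks.

The string~$\sigma$ ends in the first block $j\ge0$ where the itineraries differ, and $\omega_x$ leaves the red path first. So $i_j(x)<i_j(y)$. Thus $f^j(x)<f^j(y)$, and $x<y$. Likewise, $\sigma$ begins in the last block $j<0$ where the itineraries differ, and $\omega_x$ has the shorter blue path. So $f^{j+1}(x)>f^{j+1}(y)$, and $x>y$. This is a contradiction, so no such~$\sigma$ exists.

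An $f$-invariant measure defines an invariant measure on~$\Omega$: mark $\omega_x$ at each position of block~$0$ except the last, and add the inverse walks. By minimality, $f$ has no periodic point and itineraries separate points. So the $r$ ergodic measures give $r$ non-proportional aperiodic currents. They form a face by the previous paragraph.

The points with a given finite itinerary form either the empty set or a half-open interval. By minimality, such an interval has positive mass for every invariant probability measure. So the $r$ currents have the same support, and their $\g$-vectors are TF equivalent by Theorem~\ref{thm:TF}. Their class lies in the cone $\g(C(\mu))$ of any one of them, and contains $r$ extreme rays of this cone. For $r\ge2$, it is therefore not open in its span.
\end{proof}

\part{Clannish algebras}
\label{part:clannish}

In this part, $k$ is algebraically closed. We attach a string algebra to each clannish algebra (\ref{sec:degeneration}), and show that its currents also describe the clannish algebra (\ref{sec:tagged}). The outcome is reminiscent of the tagged arcs of S.~Fomin, M.~Shapiro and D.~Thurston~\cite{FST}.

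\section{From clannish algebras to string algebras}
\label{sec:degeneration}

\begin{definition}[\cite{CB2}]
Let $Q$ be a quiver with a set of \defn{special loops}, and let $Z$ be a set of paths of length at least two. Assume that:
\begin{itemize}
\item at most two arrows enter and at most two leave each vertex;
\item each non-special arrow~$\beta$ has at most one predecessor~$\alpha$ with $\alpha\beta\notin Z$, and at most one successor~$\gamma$ with $\beta\gamma\notin Z$;
\item no path of~$Z$ begins or ends with a special loop, or contains the square of one.
\end{itemize}
Let $A$ be the quotient of~$kQ$ by~$Z$ and by $\zeta^2-\zeta$ for all special loops~$\zeta$. If it is finite-dimensional, it is a \defn{clannish algebra with idempotent special loops}.
\end{definition}

By finite-dimensionality, a vertex~$v$ carries at most one special loop~$\zeta$. If it does, it has at most one other incoming arrow~$\alpha$ and at most one other outgoing arrow~$\beta$, and $\alpha\beta\in Z$ when both exist.

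Replace each special loop~$\zeta$ by a \defn{new vertex}~$z$ and two arrows $\gamma\colon v\to z$ and $\delta\colon z\to v$. Replace $\zeta$ by $\gamma\delta$ in the paths of~$Z$. For $\lambda\in k$, let $A_\lambda$ be the algebra of the new quiver with these zero relations and the relations $\delta\gamma=\lambda\varepsilon_z$.

The algebra $A_0$ is a string algebra, and we put $\gamma$ and~$\delta$ on the same side of~$v$. For $\lambda\ne0$, rescaling~$\delta$ identifies $A_\lambda$ with~$A_1$. The latter is Morita equivalent to~$A$, by taking for~$N_z$ the image of~$\zeta$ on~$N_v$. We thereby identify the weights of~$A$ with those of~$A_0$. From now on, strings, walks, currents, $M(\sigma)$ and $X(\omega)$ refer to~$A_0$, while $\cT_\theta$, $\cF_\theta$ and compatibility refer to~$A$.

Call a string \defn{proper} if it is not of length zero at a new vertex. For proper~$\sigma$, we deform $M(\sigma)$ at each position~$i$ lying at a new vertex:
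\begin{itemize}
\item if $x_i\delta=x_j$ in $M(\sigma)$, we set $x_j\gamma=\lambda x_i$;
\item otherwise $x_i=x_h\gamma$ for some~$h$, and we set $x_i\delta=\lambda x_h$.
\end{itemize}
Then $\delta\gamma$ acts by~$\lambda$. The action of $\gamma\delta$ changes by a diagonal matrix. Since $\alpha\beta$ acts by zero, that of $\alpha\gamma\delta\beta$ does not change, and the zero relations still hold. We obtain an $A_\lambda$-module.

Up to rescaling the basis, all $\lambda\ne0$ give the same $A$-module, which we denote by $N(\sigma)$. Write $\sigma\sim\sigma'$ if two proper strings differ only by exchanges of $\delta$ with $\gamma^{-1}$ as first letter, or of $\delta^{-1}$ with~$\gamma$ as last letter. Such an exchange always produces a string, and $N(\sigma)=N(\sigma')$ when $\sigma\sim\sigma'$.

\begin{proposition}
\label{prop:generators}
The class $\cT_\theta$ is generated by the modules $N(\sigma)$ of the proper top strings of~$\mu_\theta$, and $\cF_\theta$ is generated by those of its proper bottom strings.
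\end{proposition}

\begin{proof}
Having a submodule of given dimension vector is a closed condition on~$\lambda$, since Grassmannians are projective. So each dimension vector of a submodule of $N(\sigma)$ is that of a submodule of $M(\sigma)$. By Proposition~\ref{prop:torsion}, the listed modules lie in $\cT_\theta$ and $\cF_\theta$ respectively.

The family of modules is free over $k[\lambda]$, and the family of algebras is finite over $k[\lambda]$. By Nakayama's lemma, a projective presentation of $M(\sigma)$ lifts near $\lambda=0$ to a presentation with the same terms. Hence $\g(M(\sigma))(N)\le\hom(N(\sigma),N)$ for every $A$-module~$N$. For the excluded strings, $\g(M(\varepsilon_z))=\e_z-\e_v$ is non-positive on all $A$-modules. As in Proposition~\ref{prop:torsion}, Lemma~\ref{lem:approx} now gives $\theta(N)\le0$ whenever $N$ receives no non-zero morphism from the listed generators of~$\cT_\theta$. The same argument, applied to the dual families, deals with~$\cF_\theta$.
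\end{proof}

\section{The tagged non-kissing complex}
\label{sec:tagged}

\begin{definition}
A \defn{tagged kiss} from~$\mu$ to~$\mu'$ is a pair of proper strings $\sigma\sim\sigma'$ with $\tp_\mu(\sigma)>0$ and $\bt_{\mu'}(\sigma')>0$.
\end{definition}

\begin{proposition}
\label{prop:tagged}
We have $\cT_\theta\cap\cF_\eta\ne0$ if and only if there is a tagged kiss from $\mu_\theta$ to~$\mu_\eta$.
\end{proposition}

\begin{proof}
A tagged kiss gives $N(\sigma)=N(\sigma')\in\cT_\theta\cap\cF_\eta$. Conversely, if the intersection is non-zero, then $\Hom(N(\sigma),N(\sigma'))\ne0$ for some proper top string~$\sigma$ of~$\mu_\theta$ and some proper bottom string~$\sigma'$ of~$\mu_\eta$.

At each end of~$\sigma'$ lying at a new vertex~$z$ with $\theta_z>0$, replace the arrow~$\gamma$ by~$\delta$ if necessary. Let $\sigma''\sim\sigma'$ be the result. By upper semicontinuity, $\Hom(M(\sigma),M(\sigma''))\ne0$. By~(S1), some top string~$\rho$ of~$\mu_\theta$ is at the bottom of~$\sigma''$. It is proper, because $\sigma''$ has no bottom position at a new vertex~$z$ with $\theta_z>0$.

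Suppose that the first letter of~$\sigma'$ was changed and that $\rho$ begins at position~$1$. Since $\mu_\theta$ has no deep at~$z$, relation~\eqref{eq:current} gives $\tp_\theta(\gamma^{-1}\rho)=\tp_\theta(\rho)$. In this case we replace $\rho$ by $\gamma^{-1}\rho$. We do the same at the other end. The resulting top string is equivalent under~$\sim$ to a substring at the bottom of~$\sigma'$, which gives a tagged kiss.
\end{proof}

In particular, $\mu_\theta$ has no tagged kiss to itself.

A corner at a new vertex is necessarily an end of the walk. So the only ergodic currents with such a corner are finite walks. A finite walk is \defn{symmetric} if it has the form $\omega=(t,\pi^{-1}\gamma\delta\pi,t)$. Its \defn{twins} are
\[
\omega^+=(+,\delta\pi,t)\qquad\text{and}\qquad\omega^-=(-,\gamma^{-1}\pi,t).
\]
No relation other than $\delta\gamma$ begins or ends with $\gamma$ or~$\delta$. Hence, if one of these three signed strings is a walk, so are the other two. Counting corners gives $\g(\chi_\omega)=\g(\chi_{\omega^+})+\g(\chi_{\omega^-})$.

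\begin{lemma}
\label{lem:twins}
Suppose that there is no tagged kiss, in either direction, between two finite walks $(+,\delta\pi,t)$ and $(-,\gamma^{-1}\pi',t')$ starting at the same new vertex. Then $(\pi,t)=(\pi',t')$. In particular, a finite walk with no tagged kiss to itself is not self-kissing.
\end{lemma}

\begin{proof}
Otherwise, let $\rho$ be the common prefix of $\pi$ and~$\pi'$ ending at the first position where the right signs differ. If this sign is $+$ in the first walk, then $\delta\rho\sim\gamma^{-1}\rho$ is a tagged kiss. If it is~$-$, the second walk kisses the first along the proper string~$\rho$.

For the last claim, a walk with both a peak and a deep at~$z$ would contradict the first claim, applied to this walk and its inverse.
\end{proof}

\begin{definition}
The vertices of the \defn{tagged non-kissing complex} are the vertices of the measured non-kissing complex of~$A_0$ other than symmetric walks. Its faces are the sets of vertices without tagged kisses.
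\end{definition}

\begin{theorem}
\label{thm:clannish}
For any clannish algebra~$A$ with idempotent special loops, $\g$ induces an isomorphism from the tagged non-kissing complex to $\TC(A)$. The faces span a complete simplicial fan, which is the heart fan. The subcomplex induced by the finite walks is sent onto the support $\tau$-tilting complex.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:criterion}.

\medskip\noindent\textbf{Existence.}
Decompose $\mu_\theta$ by Proposition~\ref{prop:decomposition}, and \emph{split} each symmetric walk into its two twins. Every proper top string of a twin is equivalent under~$\sim$ to a top string of the symmetric walk, and likewise for bottom strings. So splitting creates no tagged kiss. By Lemma~\ref{lem:twins}, the twins are not self-kissing. Hence their common second end is not a corner at~$z$, and they are not symmetric. We have thus written $\theta$ as a positive combination over a face.

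\medskip\noindent\textbf{Compatibility.}
The same observation and Proposition~\ref{prop:tagged} show that compatible weights have compatible terms. The converse holds because pairwise compatible weights lie in a heart cone, which is convex.

\medskip\noindent\textbf{Uniqueness.}
Write $\theta$ as any positive combination over a finite face. Suppose that both a peak and a deep occur at a new vertex~$z$. By Lemma~\ref{lem:twins}, only two directed walks of the face start with a corner at~$z$, and they are twins $\omega^\pm$. As their second ends are alike, these ends are not corners at another new vertex of this kind. So the pairs of twins for different such~$z$ are disjoint.

For each pair, replace $a(\chi_{\omega^+}+\chi_{\omega^-})$ by $a\chi_\omega$, where $a$ is the smaller of the two coefficients. The resulting current~$\mu$ has $\g$-vector~$\theta$, and it has no self-kiss along any~$\varepsilon_z$.

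Choose a torsion pair $(\cT,\cF)$ whose heart cone contains the face. Let $\sigma$ be a proper top string of one of the new walks~$\omega$. If $\sigma=\rho_1^{-1}\gamma\delta\rho_2$ passes through the middle of~$\omega$, then $N(\sigma)$ has the submodule $N(\delta\rho_2)$ with quotient $N(\rho_1)$. Here $\delta\rho_2$ is a top string of~$\omega^+$, and $\rho_1$ is a top string of~$\omega^-$. Otherwise $\sigma$ is equivalent under~$\sim$ to a top string of a twin. In both cases $N(\sigma)\in\cT$ by Proposition~\ref{prop:generators}.

For a bottom string, the same argument gives $N(\sigma)\in\cF$, using the bottom strings $\gamma^{-1}\rho_2$ of~$\omega^-$ and $\rho_1$ of~$\omega^+$. The vertices of the face have the same two properties. So $\mu$ is not self-kissing, and $\mu=\mu_\theta$. Our combination is therefore the one obtained by splitting~$\mu_\theta$.

\medskip\noindent\textbf{Finite walks.}
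The vertices of the support $\tau$-tilting complex are the rays of the full-dimensional cones of the heart fan. Take a tagged face with as many elements as there are simple modules, and a combination with distinct coefficients. Merging twins as above gives a face of the same size for~$A_0$. It consists of finite walks by Theorem~\ref{thm:main}, and so does the tagged face.

Conversely, by Theorem~\ref{thm:main}, a non-self-kissing finite walk lies in a face for~$A_0$ whose cone is full-dimensional. Splitting this face can only enlarge its cone, and it keeps the walk if the walk is not symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, $\tau$-tilting theory, \emph{Compos. Math.} 150 (2014), 415--452.

\bibitem{AY} T.~Aoki and T.~Yurikusa, Complete gentle and special biserial algebras are $g$-tame, arXiv:2003.09797.

\bibitem{As21} S.~Asai, The wall-chamber structures of the real Grothendieck groups, \emph{Adv. Math.} 381 (2021), 107615.

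\bibitem{As22} S.~Asai, Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras, arXiv:2201.09543.

\bibitem{AI} S.~Asai and O.~Iyama, Semistable torsion classes and canonical decompositions in Grothendieck groups, \emph{Proc. Lond. Math. Soc.} 129 (2024), e12639.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, Affine Mirkovi\'c--Vilonen polytopes, \emph{Publ. Math. IH\'ES} 120 (2014), 113--205.

\bibitem{BCS} K.~Baur and R.~Coelho Sim\~oes, A geometric model for the module category of a string algebra, arXiv:2403.07810.

\bibitem{Ber} J.~Berggren, Flows on gentle algebras, arXiv:2507.12688.

\bibitem{Bon} F.~Bonahon, The geometry of Teichm\"uller space via geodesic currents, \emph{Invent. Math.} 92 (1988), 139--162.

\bibitem{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf, The heart fan of an abelian category, arXiv:2310.02844.

\bibitem{BDMTY} T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y\i ld\i r\i m, On the combinatorics of gentle algebras, \emph{Canad. J. Math.} 72 (2020), 1551--1580.

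\bibitem{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger, Wall and chamber structure for finite-dimensional algebras, \emph{Adv. Math.} 354 (2019), 106746.

\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, \emph{Comm. Algebra} 15 (1987), 145--179.

\bibitem{CD} A.~Chan and L.~Demonet, Classifying torsion classes of gentle algebras, arXiv:2009.10266.

\bibitem{CB1} W.~Crawley-Boevey, Maps between representations of zero-relation algebras, \emph{J. Algebra} 126 (1989), 259--263.

\b
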